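\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\IO}{IO}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title[$L^2$-Betti Numbers and Torelli Groups]{Topological Complexity of Groups:\\ $L^2$-Betti Numbers and Torelli Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farber asked for the topological complexity of an aspherical space in terms of its fundamental group. We solve this problem for the Torelli groups of closed surfaces and of free groups, and for all terms of their Johnson, lower central and derived series. In particular, the Torelli group of genus $g\geq2$ has topological complexity $6g-10$, and each deeper term of its Johnson filtration has topological complexity $4g-6$. We also prove a general lower bound: a group containing a poly-free subgroup with nonzero $d$-th $L^2$-Betti number has topological complexity at least $2d$. All results are proved for the sequential invariants $\TC_r$.
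\end{abstract}
\maketitle

\section{Introduction}

Suppose that we are given two Riemann surfaces of genus $g$, each with a symplectic basis of its first homology, and must deform the first into the second. No single rule can produce such a deformation continuously for all inputs. How many continuous rules are needed?

The answer is governed by Farber's {\it topological complexity} \cite{F1}. The space of marked surfaces, called Torelli space, is aspherical, so the answer depends only on its fundamental group. This is the {\it Torelli group} $\I_g$, the subgroup of the mapping class group $\Mod(S_g)$ acting trivially on $H_1(S_g;\Z)$.

Farber \cite{F2} posed the problem of computing the topological complexity $\TC(\Gamma)$ of a torsion-free group $\Gamma$ in algebraic terms. In general it lies between the cohomological dimension $\cd\Gamma$ and $2\cd\Gamma$. Exact values are known for several families, including pure braid groups \cite{FY}, right-angled Artin groups \cite{CP} and hyperbolic groups \cite{FMe,Dr}. For Torelli groups and their Johnson filtrations the dimensions were found by Bestvina, Bux and Margalit \cite{BBM1,BBM2} and by Minahan \cite{Mi}. To our knowledge their topological complexity has not been determined, except when they are free.

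We settle these cases of Farber's problem; we make no claim about the problem for arbitrary groups. Let $\I_g=\I_g(1)\supset\I_g(2)\supset\cdots$ be the Johnson filtration. Let $\IA_n=\IA_n(1)\supset\IA_n(2)\supset\cdots$ be its analogue in the automorphism group of the free group $F_n$. The invariants $\TC_r$, with $\TC_2=\TC$, are recalled in \S\ref{sec:tc}.

\begin{theorem}\label{main1}
Let $r\geq2$, $g\geq2$ and $n\geq3$. Then
\begin{align*}
\TC_r(\I_g)&=r(3g-5),\\
\TC_r(\I_g(k))&=r(2g-3)\quad\text{for all }k\geq2,\\
\TC_r(\IA_n(k))&=r(2n-3)\quad\text{for all }k\geq1.
\end{align*}
In particular, motion planning in Torelli space requires exactly $6g-9$ continuous rules.
\end{theorem}

The last two formulas come from a lower bound which applies much more widely.

\begin{theorem}\label{main2}
If a group $\Gamma$ contains a poly-free subgroup $P$ with $b^{(2)}_d(P)\neq0$, then $\TC_r(\Gamma)\geq rd$ for all $r\geq2$. For instance, this holds whenever $\Gamma$ contains a direct product of $d$ nonabelian free groups.
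\end{theorem}

The known subgroup bound, Theorem \ref{glo} below, requires information about conjugacy in the ambient group. Theorem \ref{main2} requires none, and neither group needs to be finitely generated.

\section{Topological complexity of groups}\label{sec:tc}

This section fixes the terminology and collects the earlier bounds. All groups are countable and $r\geq2$.

For a connected complex $X$, consider the fibration which sends a path in $X$ to its positions at $r$ prescribed moments. The number $\TC_r(X)$ is the least $k$ such that $X^r$ is a union of $k+1$ open sets over each of which this fibration has a section \cite{F1,Ru}. Thus we use the normalization in which a point has complexity zero. We put $\TC_r(\Gamma)=\TC_r(B\Gamma)$.

Let $\Delta\subset\Gamma^r$ be the diagonal. For $X=B\Gamma$ the fibration above is fibre homotopy equivalent to the covering
\begin{equation}\label{cover}
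B\Delta\longrightarrow B\Gamma^r,
\end{equation}
whose fibre is $\Gamma^r/\Delta$. We may therefore use this covering in the definition.

\begin{definition}
A subgroup of $\Gamma^r$ is of diagonal type if it is conjugate in $\Gamma^r$ to a subgroup of $\Delta$. A class in $H^*(\Gamma^r;\C)$ is a zero-divisor if its restriction to $\Delta$ vanishes.
\end{definition}

The subgroups of diagonal type are those which fix a point of $\Gamma^r/\Delta$. Each of them projects injectively to every factor of $\Gamma^r$.

\begin{theorem}\label{upper}{\rm(see \cite{Ru,FO})}
One has $\TC_r(\Gamma)\leq\cd(\Gamma^r)\leq r\cd\Gamma$.
\end{theorem}

\begin{theorem}\label{glo}{\rm(\cite{GLO} for $r=2$, \cite{FO} in general)}
If $G\subset\Gamma^r$ has no nontrivial subgroup of diagonal type, then $\TC_r(\Gamma)\geq\cd G$.
\end{theorem}

The other classical lower bound says that a nonzero product of $m$ zero-divisors forces $\TC_r\geq m$; see \cite{F1,Ru}. Lemma \ref{criterion} will combine the two mechanisms.

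\section{$L^2$-Betti numbers as obstructions: the main results}

A group is {\it poly-free} if it has a finite subnormal series whose factors are free, possibly of infinite rank. This class is closed under subgroups and extensions. It contains pure braid groups, orientable surface groups and finitely generated right-angled Artin groups \cite{HS}. We use $L^2$-Betti numbers in the general sense of \cite[Chapter 6]{Lu}, so they may be infinite.

\begin{theorem}\label{l2}
Let $P_1,\dots,P_r$ be poly-free subgroups of $\Gamma$ with $b^{(2)}_{d_i}(P_i)\neq0$ for all $i$. Then
$$\TC_r(\Gamma)\geq d_1+\dots+d_r.$$
\end{theorem}

In the applications the subgroups arise as follows.

\begin{definition}
The trivial group is a tower of height $0$. A tower of height $d>0$ is a group having a finitely generated nonabelian free normal subgroup with quotient a tower of height $d-1$.
\end{definition}

\begin{corollary}\label{tower}
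Let $P$ be a tower of height $d$, and let $A$ be a normal subgroup of $P$ with amenable quotient. Every group $\Gamma$ containing $A$ satisfies $\TC_r(\Gamma)\geq rd$.
\end{corollary}

Two families of towers will be needed.

1. {\bf Products of free groups.} The group $(F_2)^d$ is a tower of height $d$. Thus Theorem \ref{l2} and Corollary \ref{tower} imply Theorem \ref{main2}.

2. {\bf Punctured spheres.} Let $\Pi_m$ be the pure mapping class group of a sphere with $m\geq3$ punctures. Forgetting the punctures one at a time shows that $\Pi_m$ is a tower of height $m-3$. The pure braid group splits as $PB_n\cong\Pi_{n+1}\times\Z$, where the second factor is generated by the full twist \cite[Chapter 9]{FM}.

Write $\gamma_k$ for the $k$-th term of the lower central series, and put $\pi=\pi_1(S_g)$. The filtrations of the Introduction are
\begin{align*}
\I_g(k)&=\ker\big(\Mod(S_g)\to\Out(\pi/\gamma_{k+1}\pi)\big),\\
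\IA_n(k)&=\ker\big(\Aut(F_n)\to\Aut(F_n/\gamma_{k+1}F_n)\big).
\end{align*}
Let $\IO_n$ be the image of $\IA_n$ in $\Out(F_n)$, and let $B_n$ be the braid group.

\begin{theorem}\label{families}
Let $g\geq2$ and $n\geq3$.
\begin{enumerate}
\item[(a)] Suppose that $N\subset\Gamma\subset\I_g(2)$, where $N$ is normal in $\Mod(S_g)$ and $\I_g/N$ is amenable. Then $\TC_r(\Gamma)=r(2g-3)$.
\item[(b)] Suppose that $N\subset\Gamma\subset\IA_n$, where $N$ is normal in $\Aut(F_n)$ and $\IA_n/N$ is amenable. Then $\TC_r(\Gamma)=r(2n-3)$.
\item[(c)] Suppose that $N\subset\Gamma\subset\IO_n$, where $N$ is normal in $\Out(F_n)$ and $\IO_n/N$ is amenable. Then $\TC_r(\Gamma)=r(2n-4)$.
\item[(d)] Suppose that $N\subset\Gamma\subset[B_n,B_n]$, where $N$ is a normal subgroup of $PB_n$ with amenable quotient. Then $\TC_r(\Gamma)=r(n-2)$.
\end{enumerate}
\end{theorem}

The quotients $\I_g/\I_g(k)$ and $\IA_n/\IA_n(k)$ are nilpotent, and $\I_g/\I_g(2)$ is abelian. Hence Theorem \ref{families} gives the last two formulas of Theorem \ref{main1}. It also covers the lower central and derived series of $\I_g$, $\IA_n$, $\IO_n$ and $PB_n$, from the commutator subgroup onward. The group $\I_g$ itself needs a separate argument, given in \S\ref{sec:torelli}.

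\section{Proof of Theorem \ref{l2}}

\subsection*{Coefficients which are acyclic on the stabilizers}

The following criterion is a variant of the arguments in \cite{GLO,FMe,FGLO,FO}. In particular, Farber and Mescher \cite{FMe} showed that the relevant obstructions lie in the cohomology of centralizers, which appear here as stabilizers. The new step in our proof will be the choice of coefficients.

\begin{lemma}\label{criterion}
Let $G\subset\Gamma^r$ be a subgroup, $p:G\to K$ an epimorphism, and $M$ a $\C K$-module. Assume that $H^j(L;M)=0$ for all $j>0$ whenever $L\subset p(H)$ and $H\subset G$ is of diagonal type. Let $w\in H^d(K;M)$, and let $u_1,\dots,u_m$ be zero-divisors, where $m\geq0$. If
$$p^*w\smile(u_1\cdots u_m)|_G\neq0,$$
then $\TC_r(\Gamma)\geq d+m$.
\end{lemma}

\begin{proof}
Suppose that $\TC_r(\Gamma)<d+m$. Pulling back to $BG$, we obtain an open cover $U_1,\dots,U_{d+m}$ of $BG$, with a section of the induced covering \eqref{cover} over each set. The map $U_{d+i}\to B\Gamma^r$ factors through $B\Delta$, so $u_i$ vanishes on $U_{d+i}$.

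We claim that $p^*w$ vanishes on $U=U_1\cup\dots\cup U_d$. We may assume $d>0$. Let $Z$ be the set of orbits of $\ker p$ on $\Gamma^r/\Delta$. It is a $K$-set whose stabilizers have the form $p(H)$, with $H\subset G$ of diagonal type. Let $Y$ be the join of $d$ copies of $Z$. This is a simplicial $K$-complex of dimension $d-1$, and the stabilizer of a simplex fixes all its vertices.

The sections over $U_1,\dots,U_d$ give sections of the covering with fibre $Z$. A partition of unity on $U$ combines them into a section of the associated bundle with fibre $Y$. Thus $U\to BK$ lifts to $EK\times_KY$. Consider the spectral sequence \cite[\S VII.7]{Br}
$$E_1^{i,j}=\prod_\sigma H^j(K_\sigma;M)\ \Longrightarrow\ H^{i+j}(EK\times_KY;M),$$
where $\sigma$ runs over representatives of the orbits of $i$-simplices. The terms with $j>0$ vanish by assumption, and those with $i\geq d$ vanish by dimension. Hence $H^d(EK\times_KY;M)=0$, which proves the claim.

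Now $p^*w$ lifts to $H^*(BG,U;M)$, and $u_i|_G$ lifts to $H^*(BG,U_{d+i};\C)$. The product of the lifts lies in $H^*(BG,BG;M)=0$, a contradiction.
\end{proof}

\subsection*{Division rings of poly-free groups}

For a group $H$, let $\D(H)$ be the division closure of $\C H$ in the algebra of operators affiliated with its von Neumann algebra. This ring depends only on the abstract group $H$. Poly-free groups are locally indicable: every nontrivial finitely generated subgroup maps onto $\Z$. We use four known results.

\begin{enumerate}
\item[(D1)] If $H$ is locally indicable, then $\D(H)$ is a division ring \cite{JL}. Consequently
$$b^{(2)}_j(H)=\dim_{\D(H)}H_j(H;\D(H)),$$
where $H$ may act on either side; see \cite[Chapters 8 and 10]{Lu}. For a subgroup $F\subset H$, the division subring generated by $\C F$ is $\D(F)$.

\item[(D2)] If $F$ is normal in $H$, then $H$ normalizes $\D(F)$, and representatives of distinct cosets of $F$ are linearly independent over $\D(F)$. Thus $\D(F)$ and $H$ generate a crossed product $\D(F)*(H/F)$ inside $\D(H)$; see \cite[Lemma 10.57]{Lu}.
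\end{enumerate}

Let $R=E*\Phi$ be a crossed product of a division ring $E$ and a free group $\Phi$. A division ring containing $R$ and generated by it is {\it Hughes-free} if the following holds. Whenever $\Phi_1\subset\Phi$ is finitely generated, $\Phi_0$ is normal in $\Phi_1$, and $\Phi_1/\Phi_0$ is infinite cyclic with generator $t$, the powers of a representative of $t$ are linearly independent over the division subring generated by $E*\Phi_0$.

\begin{enumerate}
\item[(D3)] The ring $R=E*\Phi$ is a free ideal ring, so its global dimension is at most one. Its universal division ring of fractions is a universal localization of $R$, obtained by inverting all full matrices \cite[Chapter 7]{Co}. This division ring is Hughes-free \cite{Le}, and a Hughes-free division ring of fractions is unique up to isomorphism over $R$ \cite{Hu}. For an account in the generality of crossed products, see \cite[Chapter 6]{Sa}.

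\item[(D4)] For a universal localization $R\to R'$, multiplication $R'\otimes_RR'\to R'$ is an isomorphism and $\Tor_1^R(R',R')=0$; see \cite[Theorems 4.7 and 4.8]{Sc}.
\end{enumerate}

\begin{prop}\label{tor}
Let $H$ be poly-free and let $W$ be a left $\D(H)$-module. Then multiplication $\D(H)\otimes_{\C H}W\to W$ is an isomorphism, and
$$\Tor_j^{\C H}(\D(H),W)=0\quad\text{for all }j>0.$$
\end{prop}

\begin{proof}
We induct on the length of a poly-free series, starting with the trivial group. Choose a normal subgroup $F\subset H$ having a shorter series, with $\Phi=H/F$ free. Put $E=\D(F)$, and let $R=E*\Phi\subset\D(H)$ be the subring in (D2).

First, $\D(H)$ is Hughes-free over $R$. Indeed, given $\Phi_0\subset\Phi_1$ as above, let $H_0\subset H_1$ be their preimages in $H$. The division subring generated by $E*\Phi_0$ is $\D(H_0)$, and the required independence is (D2) for $H_0\subset H_1$. Since $W$ is a direct sum of copies of $\D(H)$, statements (D3) and (D4) give
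\begin{equation}\label{step1}
\D(H)\otimes_RW=W,\qquad \Tor_j^R(\D(H),W)=0\quad(j>0).
\end{equation}

Next, (D2) identifies $R$ with $E\otimes_{\C F}\C H$ as a right $\C H$-module. Since $\C H$ is free over $\C F$, we have
$$\Tor_j^{\C H}(R,W)=\Tor_j^{\C F}(E,W).$$
Apply the induction hypothesis to $W$, regarded as an $E$-module. We obtain
\begin{equation}\label{step2}
R\otimes_{\C H}W=W,\qquad \Tor_j^{\C H}(R,W)=0\quad(j>0).
\end{equation}
The first identification is given by multiplication, so it is $R$-linear.

Let $C_*$ be a free resolution of $W$ over $\C H$. By \eqref{step2}, the complex $R\otimes_{\C H}C_*$ is a free resolution of $W$ over $R$. Tensoring it with $\D(H)$ over $R$ and using \eqref{step1} proves the proposition.
\end{proof}

{\bf Proof of Theorem \ref{l2}.}
Put $P=P_1$, $Q=P_2\times\dots\times P_r$ and $e=d_2+\dots+d_r$. Both groups are poly-free. The K\"unneth formula for $L^2$-Betti numbers \cite[Theorem 6.54]{Lu} gives $b^{(2)}_e(Q)\neq0$.

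Let $G=P\times Q\subset\Gamma^r$ act on the algebraic tensor product
$$V=\D(P)\otimes_\C\D(Q),\qquad (a,b)(x\otimes y)=xa^{-1}\otimes by.$$
By the ordinary K\"unneth formula, $H_{d_1+e}(G;V)$ contains
$$H_{d_1}(P;\D(P))\otimes_\C H_e(Q;\D(Q)),$$
which is nonzero by (D1).

Let $H\subset G$ be of diagonal type. Its projections to $P$ and $Q$ are injective. Hence $H$ is poly-free, and the projections extend to embeddings of the same division ring $\D(H)$ in $\D(P)$ and $\D(Q)$. In particular, $\D(P)$ is a free right $\D(H)$-module and $\D(Q)$ is a left $\D(H)$-module. By \cite[\S III.2]{Br} and Proposition \ref{tor},
$$H_j(H;V)=\Tor_j^{\C H}(\D(P),\D(Q))=0\quad(j>0).$$

Put $M=\Hom_\C(V,\C)$. For every subgroup $H\subset G$, the space $H^j(H;M)$ is dual to $H_j(H;V)$. Thus $H^{d_1+e}(G;M)\neq0$, while $M$ has no cohomology of positive degree on subgroups of diagonal type. Apply Lemma \ref{criterion} with $K=G$ and $m=0$. \qed

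\section{Proofs of Corollary \ref{tower} and Theorem \ref{families}}

A tower $P$ of height $d$ is poly-free and has cohomological dimension at most $d$. We claim that $H_d(P;V)\neq0$ for every nonzero finite-dimensional representation $V$ of $P$ over a division ring.

This is clear for $d=0$. Otherwise let $F\subset P$ be the free normal subgroup in the definition, of rank $s\geq2$. The space $H_1(F;V)$ is the kernel of a linear map $V^s\to V$, so it is nonzero and finite-dimensional. The Hochschild--Serre spectral sequence gives
$$H_d(P;V)=H_{d-1}(P/F;H_1(F;V)),$$
and the claim follows by induction. Taking $V=\D(P)$, we get $b_d^{(2)}(P)>0$.

Now let $A$ be normal in $P$ with amenable quotient. If $P/A$ is finite, then $b_d^{(2)}(A)=[P:A]\,b_d^{(2)}(P)$. If $P/A$ is infinite, a theorem of Gaboriau \cite[Th\'eor\`eme 6.6]{Ga} says that $b_d^{(2)}(A)<\infty$ would imply $b_d^{(2)}(P)=0$. In both cases $b_d^{(2)}(A)\neq0$. Theorem \ref{l2}, with every $P_i=A$, proves Corollary \ref{tower}.

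We turn to Theorem \ref{families}. For the upper bounds we use
$$\cd\I_g(2)=2g-3,\qquad \cd\IO_n=2n-4,$$
proved in \cite{BBM1} and \cite{BBM2}. The group $\IA_n$ is an extension of $\IO_n$ by a free group, so $\cd\IA_n\leq2n-3$. The group $[B_n,B_n]$ is the kernel of the exponent sum and contains no nontrivial power of the full twist. Its finite index subgroup $[B_n,B_n]\cap PB_n$ therefore embeds in $\Pi_{n+1}$. Since braid groups are torsion-free, Serre's theorem \cite[\S VIII.3]{Br} gives $\cd[B_n,B_n]\leq n-2$. Cohomological dimension does not increase on passing to subgroups, so Theorem \ref{upper} gives all four upper bounds.

For the lower bounds it suffices to find, in each ambient group, a tower $P$ of the required height such that $P/(P\cap N)$ is amenable.

(a) Cut $S_g$ along $g$ disjoint curves to obtain a sphere with $2g$ boundary components. Its mapping class group is
$$PB_{2g-1}\times\Z^{2g-1}\cong\Pi_{2g}\times\Z^{2g},$$
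where $\Z^{2g}$ is generated by the boundary twists. The kernel of the map to $\Mod(S_g)$ lies in this last factor \cite[Theorem 3.18]{FM}. Thus $P=\Pi_{2g}$ embeds in $\Mod(S_g)$, and it has height $2g-3$.

The cutting curves span a Lagrangian subspace $L$ of the homology. The group $P$ fixes $L$ pointwise and hence acts trivially on the quotient by $L$. Such linear transformations commute, so $P/(P\cap\I_g)$ is abelian. Moreover, $(P\cap\I_g)/(P\cap N)$ embeds in $\I_g/N$. Therefore $P/(P\cap N)$ is amenable.

(b), (c) Let $x_1,\dots,x_n$ be a basis of $F_n$, and put $F=\langle x_1,x_2\rangle$. The automorphisms fixing $x_1,x_2$ and sending
$$x_i\longmapsto u_ix_iv_i\qquad(3\leq i\leq n,\quad u_i,v_i\in F)$$
form the standard subgroup $F^{2n-4}$ of $\Aut(F_n)$. It contains no nontrivial inner automorphism, and it commutes with conjugation by elements of $F$. We obtain towers $F^{2n-3}\subset\Aut(F_n)$ and $F^{2n-4}\subset\Out(F_n)$. Both have abelian image in $GL_n(\Z)$, and the argument ends as in (a).

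(d) Take the factor $P=\Pi_{n+1}$ of $PB_n$. It has height $n-2$, and $P/(P\cap N)$ embeds in $PB_n/N$. \qed

\section{Example: particles with a fixed discriminant}

Consider $n\geq3$ indistinguishable particles $z_1,\dots,z_n\in\C$ moving subject to the constraint
$$\prod_{i<j}(z_i-z_j)^2=1.$$
The left-hand side defines a fibre bundle from the unordered configuration space to $\C^*$, which induces the exponent sum on $B_n$. The constrained configurations therefore form an aspherical space with fundamental group $[B_n,B_n]$. By Theorem \ref{families}(d), its topological complexity is $2n-4$, so exactly $2n-3$ continuous rules are needed.

The same value holds for $[PB_n,PB_n]$, whose cohomological dimension was computed by Bianchi \cite{Bi}.

\section{Motion planning in Torelli space}\label{sec:torelli}

Let $\I_{g,*}$ be the Torelli group of $S_g$ with one marked point. It fits into the Birman exact sequence
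\begin{equation}\label{birman}
1\to\pi\to\I_{g,*}\to\I_g\to1.
\end{equation}

\begin{theorem}\label{torelli}
Let $g\geq2$. Every subgroup $\Gamma$ of finite index in $\I_g$ has $\TC_r(\Gamma)=r(3g-5)$. Moreover, $\TC_r(\I_{g,*})=r(3g-3)$.
\end{theorem}

We use the subgroups constructed by Mess \cite{Me}. Choose nested subsurfaces
$$\Sigma_1\subset\dots\subset\Sigma_{g-1}\subset S_g,$$
where $\Sigma_j$ has genus $j$ and one boundary curve $c_j$. For $j<g$, obtain $S_j$ by attaching a disc to $\Sigma_j$. Extension by the identity embeds $\Mod(\Sigma_j)$ in $\Mod(S_{j+1})$, and also in $\Mod(\Sigma_{j+1})$ when $j<g-1$; see \cite[Theorem 3.18]{FM}.

For $2\leq j<g$, let $U_j$ be the kernel of $\Mod(\Sigma_j)\to\Mod(S_j)$. Its elements act on $\pi_1(S_j)$ by inner automorphisms. This action gives a central extension \cite[\S4.2]{FM}
\begin{equation}\label{push}
1\to\langle T_{c_j}\rangle\to U_j\to\pi_1(S_j)\to1,
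\end{equation}
where $T_{c_j}$ is the Dehn twist. Define
$$A_1=\langle T_{c_1}\rangle,\qquad A_j=U_jA_{j-1}\subset\Mod(\Sigma_j).$$
Attaching the disc maps $A_j$ onto $A_{j-1}\subset\Mod(S_j)$ with kernel $U_j$. Thus $A_j$ is torsion-free and $\cd A_j\leq3j-2$. Conjugation fixes $T_{c_j}$ and preserves the orientation of $S_j$, so it acts trivially on $H^3(U_j;\C)=\C$. By induction and the Hochschild--Serre spectral sequence,
\begin{equation}\label{top}
H^{3j-2}(A_j;\C)=\C.
\end{equation}
All these mapping classes act trivially on homology, so $A_{g-1}\subset\I_g$.

Choose a symplectic basis $\alpha_i,\beta_i$ of $H_1(S_g;\Z)$, with the $i$-th pair carried by the $i$-th handle of this decomposition. For $1\leq j\leq g$ put
$$\xi_j=\alpha_1+\sum_{i=2}^j\alpha_i,\qquad \eta_j=\beta_1+\sum_{i=2}^j\alpha_i.$$
These classes in $H_1(S_j;\Z)$ have intersection number one.

\begin{lemma}\label{rigid}
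Suppose that $f\in A_{g-1}$ fixes the free homotopy classes of two loops in $S_g$ representing $\xi_g$ and $\eta_g$. Then $f=1$.
\end{lemma}

\begin{proof}
Place the base point on $c=c_{g-1}$. Then $\pi=F*_CF'$, where $F=\pi_1(\Sigma_{g-1})$, the group $F'$ is the fundamental group of the last handle, and $C=\langle c\rangle$. The subgroup $C$ is maximal cyclic, hence malnormal, in both free factors. The automorphism $f$ preserves $F$ and fixes $F'$ pointwise.

Let $x$ be the loop representing $\xi_g$. Its homology class shows that it is not conjugate into either factor. After conjugation we may write
$$x=a_1b_1\cdots a_mb_m,\qquad a_i\in F\setminus C,\quad b_i\in F'\setminus C.$$
Each $f^t(x)$ is a cyclically reduced conjugate of $x$. By the conjugacy theorem for amalgams \cite[Theorem IV.2.8]{LS}, it is obtained from $x$ by a cyclic permutation followed by conjugation by an element of $C$. Two different values of $t$ give the same cyclic permutation. Since $f$ fixes $C$, it follows that $f^\ell(x)=c^sxc^{-s}$ for some $\ell>0$ and $s\in\Z$.

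Comparing the two reduced words, we find $e_0,\dots,e_{2m}\in C$, with $e_0=e_{2m}=c^{-s}$, such that
$$f^\ell(a_i)=e_{2i-2}^{-1}a_ie_{2i-1},\qquad b_i=e_{2i-1}^{-1}b_ie_{2i}.$$
The equations for the $b_i$ and malnormality force every $e_i$ to be trivial. Hence $f^\ell$ fixes the element $a=a_1\cdots a_m\in F$, which represents $\xi_{g-1}$. The same argument applies to the second loop. Thus some positive power $h$ of $f$ fixes elements $a,a'\in F$ representing $\xi_{g-1}$ and $\eta_{g-1}$.

We now induct on $g$, and first show that $h$ is a power of $T_c$. For $g=2$ this is the definition of $A_1$. For $g\geq3$, the image of $h$ in $A_{g-2}\subset\Mod(S_{g-1})$ fixes the free homotopy classes of $a$ and $a'$. It is trivial by induction, so $h\in U_{g-1}$. Consequently $h$ acts on $\pi_1(S_{g-1})$ as conjugation by an element commuting with the images of both $a$ and $a'$. These images have independent homology classes, whereas centralizers of nontrivial elements of $\pi_1(S_{g-1})$ are cyclic. The conjugating element is therefore trivial, and \eqref{push} shows that $h$ is a power of $T_c$.

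Finally, $T_c^k$ acts on $F$ as conjugation by $c^{\pm k}$. The element $a$ has nonzero homology class, so $a\notin C$. By malnormality, $T_c^k$ fixes $a$ only for $k=0$. Hence $h=1$, and $f=1$ because $A_{g-1}$ is torsion-free.
\end{proof}

{\bf Proof of Theorem \ref{torelli}.}
By \cite{BBM1}, $\cd\I_g=3g-5$. Together with \eqref{birman} and Theorem \ref{upper}, this gives both upper bounds.

The pair $\xi_g,\eta_g$ extends to a symplectic basis. Since $\Mod(S_g)$ maps onto the integral symplectic group, there is a mapping class $\varphi$ with
$$\varphi_*\alpha_g=\xi_g,\qquad\varphi_*\beta_g=\eta_g.$$
Put $A=A_{g-1}$ and $B=\varphi A\varphi^{-1}$. Elements of $A$ are the identity on the last handle. Hence every $\I_g$-conjugate of an element of $B$ fixes the free homotopy classes of two loops representing $\xi_g$ and $\eta_g$. By Lemma \ref{rigid}, such a conjugate belongs to $A$ only if it is trivial. Therefore
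$$K=A\times B^{r-1}\subset\I_g^r$$
has no nontrivial subgroup of diagonal type.

Put $d=r(3g-5)$. By \eqref{top} there is a nonzero class $w\in H^d(K;\C)$. By transfer, its restriction to the finite index subgroup $K\cap\Gamma^r$ is nonzero. Theorem \ref{glo} gives $\TC_r(\Gamma)\geq d$.

It remains to treat $\I_{g,*}$. Let $G\subset\I_{g,*}^r$ be the preimage of $K$, so that
\begin{equation}\label{ext}
1\to\pi^r\to G\xrightarrow{p}K\to1
\end{equation}
is exact. Every subgroup of $G$ of diagonal type has trivial image in $K$.

The Johnson homomorphism $\I_{g,*}\to\bigwedge^3H_1(S_g;\Z)$ restricts on $\pi$ to
$$x\longmapsto\pm[x]\wedge\sum_i\alpha_i\wedge\beta_i;$$
see \cite{Jo}. For $g\geq2$ this map is injective on $H_1(S_g;\Z)$. Hence $H^1(\I_{g,*};\C)\to H^1(\pi;\C)$ is surjective. Choose classes $a,b,a',b'$ which restrict to the classes dual to $\alpha_1,\beta_1,\alpha_2,\beta_2$. On $\pi$ they satisfy $ab=a'b'=\omega\neq0$, and the products between the two pairs vanish.

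Write $x^{(i)}$ for the pullback of a class $x$ from the $i$-th factor. Consider the following product of $2r$ zero-divisors:
$$u=\prod_{x\in\{a,b,a',b'\}}\big(x^{(1)}-x^{(2)}\big)\,
\prod_{i=3}^r\big(a^{(1)}-a^{(i)}\big)\big(b^{(1)}-b^{(i)}\big).$$
On $\pi^r$ the first four factors multiply to $2\omega^{(1)}\omega^{(2)}$. This annihilates every remaining term involving the first coordinate. Thus
$$u|_{\pi^r}=2\omega^{(1)}\cdots\omega^{(r)}\neq0.$$
Since $\cd K=d$ and $\cd\pi^r=2r$, the multiplicative spectral sequence of \eqref{ext} identifies $H^{d+2r}(G;\C)$ with $H^d(K;H^{2r}(\pi^r;\C))$. The coefficient module is one-dimensional and trivial, and $p^*w\smile u|_G$ corresponds to $w\otimes u|_{\pi^r}\neq0$. Lemma \ref{criterion} gives
$$\TC_r(\I_{g,*})\geq d+2r=r(3g-3).$$
This completes the proof. \qed

Theorem \ref{main1} follows from Theorems \ref{families} and \ref{torelli}.

{\bf Remark.} The tower $\Pi_{n+1}\subset PB_n$ gives $\TC(PB_n)\geq2n-4$, whereas the exact value in our normalization is $2n-3$ \cite{FY}. The estimate does not detect the central cyclic factor.

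{\bf Question.} {\it Does $b_d^{(2)}(\Gamma)\neq0$ imply $\TC(\Gamma)\geq2d$ for every group $\Gamma$?}

Theorem \ref{main2} answers this for virtually poly-free groups. Our proof does not reach the general case, since it depends on the vanishing in Proposition \ref{tor}.

\end{document}
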